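\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\let\vp=\varphi

\title[Semicontinuity of scalar curvature]
{Semicontinuity of scalar curvature under weak convergence of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a compact K\"ahler manifold the integral of any non-negative convex
function of the scalar curvature is lower semicontinuous when K\"ahler metrics
converge to a K\"ahler metric merely as currents. In particular, upper bounds on the
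scalar curvature pass to such limits, although in Riemannian geometry they do not
even pass to uniform limits. The main step is a compactness theorem: under an $L^1$
bound on the scalar curvature, volume can concentrate only on analytic subsets.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_j$ be Riemannian metrics converging, in some weak sense, to a smooth metric
$g$. A basic problem is to decide which bounds on the scalar curvature of $g_j$ are
inherited by $g$ (see \cite{Gr}, \cite{So}). In 1995, Lohkamp \cite{Lo} showed that
upper bounds are completely flexible: in dimension at least three, the metrics with
a given upper bound are $C^0$ dense. In 2014, Gromov \cite{Gr} proved that lower
bounds survive $C^0$ convergence, and Bamler \cite{Ba} gave another proof by the
Ricci flow.

Conformal metrics on a Riemann surface behave much better. By the work of Reshetnyak
\cite{Re}, Brezis--Merle \cite{BM} and X.X. Chen \cite{Ch98}, an integral bound on
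the curvature allows the area to concentrate only at points, and away from these
points the curvature passes to the limit. This theory rests on the fact that the
curvature form is linear in the logarithm of the area density.

For K\"ahler metrics in higher dimension, the natural weak topology is that of
currents, since every sequence in a fixed class has a convergent subsequence. But now
even the volume form is discontinuous in this topology \cite{Ce}, \cite{Le}. The
compactness theorem of Chen and Cheng \cite{CC} assumes that the scalar curvature and
the entropy are both bounded. The convexity of Mabuchi's functional
(\cite{BB}, \cite{CLP}, \cite{BDL}) implies that Calabi's functional is lower
semicontinuous, but for the much stronger topology of Mabuchi's distance. For a
constant lower bound, one can run Bamler's argument with the weak K\"ahler--Ricci
flow \cite{DL}. That flow does not preserve upper bounds.

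In this paper we solve the problem above for K\"ahler metrics on a compact complex
manifold, in the topology of currents. Let $X$ be compact and connected, of dimension
$n$, and write $S(\omega)$ for the scalar curvature of a K\"ahler metric $\omega$.

\begin{theorem}[Theorem \ref{thm-lsc}]
\label{thm-A}
Let $\omega_j$ and $\omega$ be K\"ahler metrics on $X$ with $\omega_j\to\omega$ as
currents. Then for every convex function $\Phi:\mathbb R\to[0,\infty)$ and every
$\kappa\in C^0(X)$,
$$\int_X\Phi\big(S(\omega)-\kappa\big)\,\omega^n\le
\liminf_{j\to\infty}\int_X\Phi\big(S(\omega_j)-\kappa\big)\,\omega_j^n .$$
\end{theorem}

No bound on the entropy, the energy or the potentials is assumed, and the classes may
vary. Taking $\Phi(t)=\max(t,0)$, we see that $S(\omega_j)\le\kappa$ implies
$S(\omega)\le\kappa$, so Lohkamp's flexibility has no K\"ahler analogue. Taking
$\Phi(t)=t^2$, we see that Calabi's functional is weakly lower semicontinuous.
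The main step is the following extension of the bubbling theorem for surfaces.

\begin{theorem}[Theorems \ref{thm-conc} and \ref{thm-vol}]
\label{thm-B}
Let $\omega_j$ be K\"ahler metrics on $X$ converging to a current $\Theta$ whose class
is K\"ahler, and suppose that $\sup_j\int_X|S(\omega_j)|\,\omega_j^n<\infty$.
\begin{enumerate}
\item[(i)] The singular part of any weak limit of the measures $\omega_j^n$ is carried
by the set where $\Theta$ has positive Lelong number, which is a countable union of
proper analytic subsets.
\item[(ii)] If $\Theta$ is a K\"ahler metric, then $\omega_j^n\to\Theta^n$ and
$\omega_j\to\Theta$ strongly in $L^1$.
\end{enumerate}
\end{theorem}

After the preliminaries of Section \ref{sec-2}, we prove an entropy estimate in
Section \ref{sec-3}, Theorem \ref{thm-B} in Section \ref{sec-4}, and Theorem
\ref{thm-A} in Section \ref{sec-5}.

The idea is as follows. By the convexity of Mabuchi's functional, an $L^1$ bound on
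the scalar curvature limits how far the entropy can drop under a bounded change of
the potential. We raise the potential by at most $T$, by solving a Monge--Amp\`ere
equation with a large exponent, and deduce that the region where it is larger than
$-T$ has entropy $O(T)$. This does not yet exclude concentration, because the volume
might be spread over wells of many different depths. A second Monge--Amp\`ere
equation shows that, away from an analytic set, the logarithm of the density has a
single order of magnitude on most of the concentrating volume. The two estimates
together give the result.

Equations with a large exponent were used to approximate degenerate Monge--Amp\`ere
measures by Berman \cite{Be} and by Chen--Li--P\u aun \cite{CLP}. Our first equation
is the known version with two terms (cf. \cite{GLZ}), which smooths the rooftop
envelopes of \cite{Da}. Comparing the logarithm of the density with an auxiliary
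potential, as we do with the second equation, is an idea of Chen and Cheng \cite{CC}.

Finally we point out the limits of these results. They are global: for $n\ge2$,
Theorem \ref{thm-A} and Theorem \ref{thm-B}(ii) are false on a ball, as we show in the
Appendix. Also, when the limit $\Theta$ is singular we only locate the concentration.
We do not identify the absolutely continuous part of the limit measure, and we prove
nothing about the curvature of $\Theta$.

\section{Weak limits of K\"ahler metrics}
\label{sec-2}

We write $dd^c=\sqrt{-1}\partial\bar\partial$,
$\tr_\omega\chi=n\,\chi\wedge\omega^{n-1}/\omega^n$, $\Delta_\omega=\tr_\omega dd^c$ and
$S(\omega)=\tr_\omega\Ric(\omega)$. K\"ahler metrics are always smooth. For a K\"ahler
metric $\theta$, put
$$\cH_\theta:=\{u\in C^\infty(X)\ |\ \theta_u:=\theta+dd^cu>0\}.$$
Null sets and convergence in measure refer to a smooth volume form.

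\subsection{Potentials}
\label{sub-pot}
Let $\omega_j$ be K\"ahler metrics converging to a current $\Theta$ whose class
contains a K\"ahler metric $\omega$. If $\Theta$ is itself a K\"ahler metric, we take
$\omega=\Theta$. Let $\theta_j$ be the $\omega$-harmonic form in the class
$[\omega_j]$. The classes converge, so $\theta_j\to\omega$ smoothly. After dropping
finitely many terms, there is a constant $R$ with
\begin{equation}
\label{background}
\tfrac12\omega\le\theta_j\le2\omega,\qquad -R\theta_j\le\Ric(\theta_j)\le R\theta_j .
\end{equation}
Write $\omega_j=\theta_j+dd^c\vp_j$ and $\Theta=\omega+dd^c\vp$, with
$\sup\vp_j=\sup\vp=0$. The $2\omega$-psh functions with supremum zero form a compact
subset of $L^1$, and hence $\vp_j\to\vp$ in $L^1$. We will use the notations
$$\mu_j:=\omega_j^n=f_j\,\theta_j^n,\qquad F_j:=\log f_j,\qquad
S_j:=S(\omega_j),\qquad V_j:=\mu_j(X).$$

For $q>0$, let $Z_q$ be the set of points near which $e^{-c\vp}$ is not integrable for
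any $c>q$. By the theorems of Nadel and Skoda (see \cite{De}), the $Z_q$ are proper
analytic subsets, increasing with $q$, and their union is the set where $\Theta$ has
positive Lelong number. They are empty if $\Theta=\omega$. We need two known
integrability results.

\begin{lemma}
\label{lem-int}
\begin{enumerate}
\item[(i)] There are $\alpha\in(0,1]$ and $C>0$ such that
$\int_Xe^{\alpha(\sup\psi-\psi)}\omega^n\le C$ for all $2\omega$-psh functions $\psi$.
\item[(ii)] If $Q\subset X\setminus Z_q$ is compact, then
$\sup_j\int_Qe^{-q\vp_j}\omega^n<\infty$.
\end{enumerate}
\end{lemma}

Part (i) is due to Tian \cite{Ti}. Part (ii) follows, in local charts, from the
theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK}: if psh functions $u_j$
converge to $u$ in $L^1_{loc}$, and $e^{-cu}$ is integrable near a point for some
$c>q$, then $e^{-qu_j}\to e^{-qu}$ in $L^1$ near that point.

\subsection{Volume forms}
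Our auxiliary potentials come from the following existence theorem
\cite[Theorem 4]{Yau}.

\begin{theorem}[Yau]
\label{thm-yau}
Let $\theta$ be a K\"ahler metric, and let $\Psi(x,y)$ be a smooth function on
$X\times\mathbb R$ with $\partial_y\Psi\ge0$. Suppose that
$\int_Xe^{\Psi(x,y_0(x))}\theta^n=\int_X\theta^n$ for some $y_0\in C^\infty(X)$. Then
there is $y\in\cH_\theta$ with $\theta_y^n=e^{\Psi(x,y(x))}\theta^n$.
\end{theorem}

The next elementary lemma says that strong convergence of the volume forms forces
strong convergence of the metrics.

\begin{lemma}
\label{lem-strong}
Let $\chi_j,\chi$ be K\"ahler metrics with $[\chi_j]\to[\chi]$ and $\chi_j^n\to\chi^n$
in $L^1$. Then $\chi_j\to\chi$ in $L^1$. If $\chi_j',\chi'$ satisfy the same
assumptions, then for $0\le k\le n-1$,
$$\chi_j^k\wedge(\chi_j')^{n-1-k}\to\chi^k\wedge(\chi')^{n-1-k}\quad\text{in }L^1 .$$
\end{lemma}
\begin{proof}
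Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\chi_j$ with respect to $\chi$.
Then $\prod\lambda_i\to1$ in $L^1$. The function
$\sum\lambda_i-n(\prod\lambda_i)^{1/n}$ is non-negative, and its integral against
$\chi^n$ tends to zero because $[\chi_j]\to[\chi]$. So $\sum\lambda_i\to n$ in measure,
and then $\sum(\lambda_i-1-\log\lambda_i)\to0$ in measure. Therefore $\chi_j\to\chi$ in
measure, and the same holds for $\chi_j'$ and for the products.

Each of these forms is positive, so its norm is bounded by a constant times its
trace with respect to $\chi$. The integrals of the traces are cohomological, and
converge to the integral of the limit trace. By Scheff\'e's lemma the traces converge
in $L^1$. The forms are thus uniformly integrable, and they converge in $L^1$.
\end{proof}

\section{Truncated energies}
\label{sec-3}

\subsection{Mabuchi's functional}
Fix a K\"ahler metric $\theta$. For $u\in\cH_\theta$, put $f_u:=\theta_u^n/\theta^n$ and
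$$H_\theta(u):=\int_Xf_u\log f_u\,\theta^n,\qquad
\cE^{\Ric}_\theta(u):=\sum_{k=0}^{n-1}\int_Xu\,\Ric(\theta)\wedge\theta_u^k\wedge\theta^{n-1-k}.$$
Integration by parts gives
\begin{equation}
\label{cocycle}
\cE^{\Ric}_\theta(w)-\cE^{\Ric}_\theta(u)
=\sum_{k=0}^{n-1}\int_X(w-u)\Ric(\theta)\wedge\theta_w^k\wedge\theta_u^{n-1-k}.
\end{equation}
The functional $\cK_\theta:=H_\theta-\cE^{\Ric}_\theta$ has first variation
\begin{equation}
\label{variation}
\frac{d}{ds}\Big|_{s=0}\cK_\theta(u+s\xi)=-\int_X\xi\,S(\theta_u)\,\theta_u^n .
\end{equation}
Mabuchi's functional is $\mathcal M=\cK_\theta+\underline S\,\cE$, where $\underline S$
is the average scalar curvature and
$\cE(u)=\frac1{n+1}\sum_{k=0}^n\int_Xu\,\theta_u^k\wedge\theta^{n-k}$. We use its
convexity in the following form.

\begin{theorem}[Chen, Berman--Berndtsson, Chen--Li--P\u aun]
\label{thm-slope}
For any $u,w\in\cH_\theta$ there is a continuous function $h$ on $X$ such that
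\begin{gather}
\inf_X(w-u)\le h\le w-u,\qquad \int_Xh\,\theta_u^n\ge\int_X(w-u)\,\theta_w^n,
\label{velocity}\\
\cK_\theta(u)-\cK_\theta(w)\le\int_Xh\,S(\theta_u)\,\theta_u^n .
\label{slope}
\end{gather}
\end{theorem}
\begin{proof}
Let $u_t$ be the $\mathcal C^{1,\bar1}$ geodesic from $u$ to $w$ \cite{Ch00}, and let $h$
be its initial velocity. The geodesic is convex in $t$ and lies above the subgeodesic
$u+t\inf(w-u)$, which gives the pointwise bounds. The energy $\cE$ is affine along
$u_t$ and concave along line segments, so
$$\int_Xh\,\theta_u^n=\cE(w)-\cE(u)\ge\int_X(w-u)\,\theta_w^n .$$
The function $\mathcal M(u_t)$ is convex and continuous on $[0,1]$ (\cite{BB},
\cite{CLP}). Its right derivative at $0$ is at least
$\int_Xh\,(\underline S-S(\theta_u))\,\theta_u^n$ by \cite[Lemma 3.5]{BB}. Subtracting
$\underline S\,\cE$ gives (\ref{slope}).
\end{proof}

\subsection{Truncation}
The next lemma provides a smooth potential which is at bounded distance from $u$, and
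which plays the role of the largest $\theta$-psh function below $\min(u+T,v)$.

\begin{lemma}
\label{lem-trunc}
Let $u,v\in\cH_\theta$ and $m:=\inf_X(v-u)$. Let $T\ge m$ be such that $\{v-u=T\}$ is a
null set. For $\beta\ge1$, let $w\in\cH_\theta$ solve
\begin{equation}
\label{MA1}
\theta_w^n=a\,\theta_u^n+b\,\theta_v^n,\qquad a:=e^{\beta(w-u-T)},\quad b:=e^{\beta(w-v)}.
\end{equation}
Then $a\le1$ and $b\le1$. Moreover, as $\beta\to\infty$ with $u,v,T$ fixed,
\begin{enumerate}
\item[(i)] $m-o(1)\le w-u\le T$ uniformly on $X$;
\item[(ii)] $a\to0$ pointwise on $\{v-u<T\}$;
\item[(iii)] $H_\theta(w)\le\int_X\big(a\,f_u\log f_u+b\,f_v\log f_v\big)\theta^n+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The right hand side of (\ref{MA1}) is $e^{\beta w}$ times a fixed volume form, so the
solution exists by Theorem \ref{thm-yau}. At a maximum point of $w-u$ we have
$\theta_w^n\le\theta_u^n$. Hence $a\le1$ at this point, and then everywhere. In the same
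way $b\le1$.

Both $a$ and $b$ are at most $e^{\beta(w-u-m)}$. At a minimum point of $w-u$ we have
$\theta_w^n\ge\theta_u^n$, so there
$$1\le e^{\beta(w-u-m)}\big(1+\sup_X f_v/f_u\big).$$
This proves (i). From $a/b=e^{\beta(v-u-T)}$ and $a,b\le1$ we get (ii), and also
$\min(a,b)\le e^{-\beta|v-u-T|}$.

Finally, $f_w=af_u+bf_v$. The convexity of $x\log x$, with weights $a/(a+b)$ and
$b/(a+b)$, gives
$$f_w\log f_w\le a\,f_u\log f_u+b\,f_v\log f_v+f_w\log(a+b).$$
Since $\log(a+b)\le a+b-1\le\min(a,b)$, the last term is at most
$(f_u+f_v)e^{-\beta|v-u-T|}$. The integral of this function tends to zero by
dominated convergence.
\end{proof}

\subsection{Entropy above a level}
Return to the setting of \S\ref{sub-pot}, and assume that
\begin{equation}
\label{L1}
\int_X|S_j|\,d\mu_j\le\Lambda\quad\text{for all }j .
\end{equation}
Put $C_0:=\Lambda+nR\sup_jV_j$ and $\eta(f):=f\log f-f+1$. The function $\eta$ is convex
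and non-negative, and vanishes only at $f=1$.

\begin{prop}
\label{prop-entropy}
For all $j$ and all $T>0$,
\begin{equation}
\label{entropy}
\int_{\{\vp_j>-T\}}\eta(f_j)\,\theta_j^n\le C_0T+\mu_j\{\vp_j\le-T\}.
\end{equation}
\end{prop}
\begin{proof}
The set $\{\vp_j=-T\}$ is null for all but countably many $T$. It is enough to treat
such values, since any other can be approached from above.

Apply Lemma \ref{lem-trunc} with $\theta=\theta_j$, $u=\vp_j$ and $v=0$, so that $m=0$
and $f_v=1$. For large $\beta$ we have $|w-u|\le T$, and then $|h|\le T$ in Theorem
\ref{thm-slope}. So $\cK_\theta(u)-\cK_\theta(w)\le\Lambda T$. By (\ref{background})
and (\ref{cocycle}), the Ricci energies of $u$ and $w$ differ by at most $nRV_jT$.
Therefore $H_\theta(u)-H_\theta(w)\le C_0T$, and (iii) of the lemma gives
$$\int_X(1-a)f_j\log f_j\,\theta_j^n\le C_0T+o(1).$$
Since $\int_X(1-f_j)\theta_j^n=0$, we also have
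$$\int_X(1-a)(1-f_j)\,\theta_j^n=\int_Xa(f_j-1)\,\theta_j^n\le\int_Xa\,d\mu_j .$$
Adding the two inequalities and using $(1-a)\eta\ge0$, we obtain
$$\int_{\{\vp_j>-T\}}(1-a)\,\eta(f_j)\,\theta_j^n\le C_0T+\int_Xa\,d\mu_j+o(1).$$
Now let $\beta\to\infty$. We have $a\le1$, and $a\to0$ on $\{\vp_j>-T\}$, so
(\ref{entropy}) follows.
\end{proof}

\begin{rem}
The total entropy need not be bounded. On $\mathbb P^1$, let
$\omega=dd^c\log(1+|z|^2)$ and $\omega_j=(1-\frac1j)\omega+\frac1j\sigma_j^*\omega$, where
the $\sigma_j$ are dilations. Then $\omega_j\to\omega$, and (\ref{L1}) holds because
$\Ric(\omega_j)\le2\omega+2\sigma_j^*\omega$. But the entropy tends to infinity if
$\sigma_j$ diverges fast enough.
\end{rem}

\section{Convergence of volume forms}
\label{sec-4}

In this section we keep the setting of \S\ref{sub-pot} and the assumption (\ref{L1}).

\subsection{An auxiliary equation}
We first show that, on most of the volume, $F_j$ is close to a multiple of the
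difference of two potentials.

\begin{lemma}
\label{lem-aux}
For every $p\ge1$ and every $j$, there is $\psi_j\in\cH_{\theta_j}$ such that
$$\mu_j\big\{\,|F_j-p(\psi_j-\vp_j)|>1\,\big\}\le\frac{9C_0}{p}.$$
\end{lemma}
\begin{proof}
Consider the equation
\begin{equation}
\label{MA2}
(\theta_j+dd^c\psi_j)^n=g\,\omega_j^n,\qquad g:=\frac{2}{1+e^{G}},\quad
G:=F_j-p(\psi_j-\vp_j).
\end{equation}
It is solved by Theorem \ref{thm-yau}, with base metric $\omega_j$, unknown
$y=\psi_j-\vp_j$, and $y_0=F_j/p$. Put $\chi:=\theta_j+dd^c\psi_j$. Since
$dd^cF_j=\Ric(\theta_j)-\Ric(\omega_j)$, we have
$$\Delta_{\omega_j}G=\tr_{\omega_j}\Ric(\theta_j)-S_j-p\,(\tr_{\omega_j}\chi-n).$$
Let $\rho:\mathbb R\to[0,1]$ be smooth and non-increasing. Then
$$\int_X\rho(G)\,\Delta_{\omega_j}G\,d\mu_j
=-\int_X\rho'(G)\,|\partial G|_{\omega_j}^2\,d\mu_j\ge0 .$$
By (\ref{background}), the $L^1(\mu_j)$ norm of $\tr_{\omega_j}\Ric(\theta_j)$ is at
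most $nRV_j$. By the arithmetic-geometric mean inequality,
$\tr_{\omega_j}\chi-n\ge n(g^{1/n}-1)\ge\log g$. Hence
$$p\int_X\rho(G)\log g\;d\mu_j\le C_0 .$$
Let $\rho$ increase to the indicator function of $(-\infty,0)$. The set $\{G<0\}$ is
exactly $\{g>1\}$, and on it $\log g\ge(g-1)/2$ because $g<2$. So
$\int_X(g-1)^+d\mu_j\le2C_0/p$. But $\int_X(g-1)\,d\mu_j=0$ by (\ref{MA2}), and therefore
$$\int_X|g-1|\,d\mu_j\le\frac{4C_0}{p}.$$
To conclude, note that $|g-1|=\tanh(|G|/2)>4/9$ where $|G|>1$.
\end{proof}

\subsection{Concentration of volume}
We now combine this lemma with the entropy estimate.

\begin{prop}
\label{prop-conc}
Let $q\ge4$, let $Q\subset X\setminus Z_q$ be compact, and let $E_j\subset Q$ be Borel
sets with $\int_{E_j}\omega^n\to0$. Then
$$\limsup_{j\to\infty}\mu_j(E_j)\le\frac{C_1}{\sqrt q},\qquad
C_1:=\Big(9+\frac4\alpha\Big)C_0 .$$
\end{prop}
\begin{proof}
Take $p:=\sqrt q$, so that $q\ge2p$. Let $\psi_j$ be given by Lemma \ref{lem-aux}, and put
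$$L_j:=\sup_X\psi_j,\qquad A_j:=Q\cap\{\,|F_j-p(\psi_j-\vp_j)|\le1\,\}.$$
It is enough to prove that $\limsup\mu_j(E_j\cap A_j)\le4C_0/(\alpha p)$. As
$\vp_j\le0$, we have
\begin{equation}
\label{onA}
p\psi_j-1\le F_j\le pL_j-p\vp_j+1\quad\text{on }A_j .
\end{equation}
Pass to a subsequence which realizes the upper limit, and along which either $L_j$ is
bounded from above or $L_j\to+\infty$.

\smallskip
\emph{Case 1: $L_j\le L$.} By (\ref{onA}) and the Cauchy--Schwarz inequality,
$$\mu_j(E_j\cap A_j)\le e^{pL+1}
\Big(\int_Qe^{-2p\vp_j}\theta_j^n\Big)^{1/2}\Big(\int_{E_j}\theta_j^n\Big)^{1/2}.$$
This tends to zero by Lemma \ref{lem-int}(ii), since $2p\le q$.

\smallskip
\emph{Case 2: $L_j\to+\infty$.} Put $t_j:=\sqrt{L_j}$, and let $B_j$ be the subset of
$A_j$ where both of the inequalities
\begin{equation}
\label{onB}
F_j\ge-q\vp_j-t_j,\qquad F_j\ge\alpha(L_j-\psi_j)-t_j
\end{equation}
hold. Since $\mu_j=e^{F_j}\theta_j^n$, Lemma \ref{lem-int} gives
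$$\mu_j(A_j\setminus B_j)\le
e^{-t_j}\int_Q\big(e^{-q\vp_j}+e^{\alpha(L_j-\psi_j)}\big)\theta_j^n\longrightarrow0 .$$

The upper bound in (\ref{onA}) and the first inequality in (\ref{onB}) show that
$$B_j\subset\{\vp_j>-T_j\},\qquad T_j:=\frac{pL_j+t_j+2}{q-p}.$$
Next, use the lower bound in (\ref{onA}) where $\psi_j\ge L_j/2$, and the second
inequality in (\ref{onB}) where $\psi_j<L_j/2$. As $\alpha\le1\le p$, we find
$$F_j\ge\tfrac12\alpha L_j-t_j-1\quad\text{on }B_j .$$
Now apply Proposition \ref{prop-entropy} with $T=T_j$. Since
$\eta(f_j)\ge(F_j-1)f_j$, it yields
$$\big(\tfrac12\alpha L_j-t_j-2\big)\,\mu_j(B_j)\le C_0T_j+V_j .$$
Dividing by $L_j$ and letting $j\to\infty$, we conclude that
$$\limsup_{j\to\infty}\mu_j(B_j)\le\frac{2C_0}{\alpha}\cdot\frac{p}{q-p}
\le\frac{4C_0}{\alpha p}.\qedhere$$
\end{proof}

\begin{theorem}
\label{thm-conc}
Let $\mu$ be the weak limit of a subsequence of $\mu_j$, and let $\mu_{sing}$ be its
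singular part with respect to $\omega^n$. Then
$\mu_{sing}(X\setminus Z_q)\le C_1/\sqrt q$ for all $q\ge4$. In particular,
$\mu_{sing}$ is carried by $\bigcup_{q\in\mathbb N}Z_q$.
\end{theorem}
\begin{proof}
By inner regularity, it suffices to bound $\mu(N)$ for a compact null set
$N\subset X\setminus Z_q$. Choose open neighborhoods $U_k$ decreasing to $N$, all inside
one compact set $Q\subset X\setminus Z_q$. Along the subsequence we have
$\mu(N)\le\liminf_j\mu_j(U_k)$, so there are indices $j_1<j_2<\cdots$ with
$\mu_{j_k}(U_k)\ge\mu(N)-1/k$. Apply Proposition \ref{prop-conc} to the metrics
$\omega_{j_k}$ and the sets $U_k$.
\end{proof}

\subsection{Smooth limits}
When there is no concentration, the entropy estimate for small $T$ also excludes
oscillation.

\begin{theorem}
\label{thm-vol}
If $\Theta=\omega$ is a K\"ahler metric, then $\omega_j^n\to\omega^n$ and
$\omega_j\to\omega$ in $L^1$.
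\end{theorem}
\begin{proof}
Here $\vp_j\to0$ in $L^1$ and every $Z_q$ is empty. Fix $T>0$. Proposition
\ref{prop-conc}, with $Q=X$, $E_j=\{\vp_j\le-T\}$ and $q$ arbitrarily large, shows that
$\mu_j(E_j)\to0$. Given $\delta>0$, let $c_\delta>0$ be the infimum of $\eta$ on
$\{|f-1|\ge\delta\}$. By Proposition \ref{prop-entropy},
$$\int_{\{|f_j-1|\ge\delta\}}\theta_j^n\le
\int_{E_j}\theta_j^n+\frac{C_0T+\mu_j(E_j)}{c_\delta}.$$
Letting $j\to\infty$ and then $T\to0$, we see that $f_j\to1$ in measure. Therefore
$\int_X|f_j-1|\,\theta_j^n=2\int_X(1-f_j)^+\theta_j^n\to0$. This is the first
statement, and the second follows from Lemma \ref{lem-strong}.
\end{proof}

\section{Semicontinuity of scalar curvature}
\label{sec-5}

From now on the limit is a K\"ahler metric $\omega$, and we write $S:=S(\omega)$.

\subsection{Approximation of test functions}
A test function for $S$ can be replaced by nearby test functions for $S_j$, with almost
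the same range. They are the velocities of suitable geodesics.

\begin{prop}
\label{prop-test}
Assume (\ref{L1}). For every $\xi\in C^\infty(X)$ and $\delta>0$, there are continuous
functions $\xi_j$ such that for all large $j$,
\begin{enumerate}
\item[(a)] $\inf\xi-\delta\le\xi_j\le\sup\xi+\delta$;
\item[(b)] $\int_X|\xi_j-\xi|\,d\mu_j\le\delta$;
\item[(c)] $\int_X\xi_jS_j\,d\mu_j\ge\int_X\xi S\,\omega^n-\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $v:=s\xi$, where $s>0$ is so small that $dd^cv\ge-\omega/4$. Then $v$ lies in
$\cH_\omega$ and in every $\cH_{\theta_j}$. Choose $T$ with $\sup v<T<\sup v+s\delta$,
such that all the sets $\{v-\vp_j=T\}$ are null. Since $\sup\vp_j=0$, we have
$\inf v\le\inf(v-\vp_j)\le\sup v<T$.

For each $j$, apply Lemma \ref{lem-trunc} with $\theta=\theta_j$ and $u=\vp_j$. Taking
$\beta=\beta_j\ge1$ large enough, we get $w_j$, $a_j$, $b_j$ such that the error in (iii)
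is at most $1/j$, and
\begin{equation}
\label{choice}
\inf v-\frac1j\le w_j-\vp_j\le T,\qquad\int_{\{v-\vp_j<T\}}a_j\,d\mu_j\le\frac1j .
\end{equation}
Let $h_j$ be given by Theorem \ref{thm-slope} for the pair $(\vp_j,w_j)$, and define
$\xi_j:=h_j/s$. Then (a) follows from (\ref{velocity}) and (\ref{choice}).

We next find the limit of $w_j$. The set $\{v-\vp_j\ge T\}$ is contained in
$\{\vp_j\le\sup v-T\}$, so its $\mu_j$-measure tends to zero by Theorem \ref{thm-vol}.
Comparing total masses in (\ref{MA1}), we get
$$\int_X(1-b_j)(\theta_j+dd^cv)^n=\int_Xa_j\,d\mu_j\longrightarrow0 .$$
Thus $b_j\to1$ in measure, and the metrics $\chi_j:=\theta_j+dd^cw_j$ satisfy
$\chi_j^n\to\omega_v^n$ in $L^1$. Moreover $w_j-v=\beta_j^{-1}\log b_j\to0$ in measure.
Hence
\begin{equation}
\label{limit}
w_j-\vp_j\ \text{ is uniformly bounded and converges to $v$ in measure.}
\end{equation}

By (\ref{velocity}), (\ref{limit}) and Theorem \ref{thm-vol},
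$$\int_X|w_j-\vp_j-h_j|\,d\mu_j\le\int_X(w_j-\vp_j)(\omega_j^n-\chi_j^n)
\longrightarrow\int_Xv\,(\omega^n-\omega_v^n).$$
The limit is at most $Cs^2$, where $C$ denotes a constant depending only on $\xi$ and
$\omega$. Using (\ref{limit}) once more, we obtain
\begin{equation}
\label{estb}
\limsup_{j\to\infty}\int_X|\xi_j-\xi|\,d\mu_j\le Cs .
\end{equation}

It remains to compare the energies. Lemma \ref{lem-strong} applies to $\chi_j$ and
$\omega_j$. So (\ref{cocycle}) and (\ref{limit}) give
$$\cE^{\Ric}_{\theta_j}(w_j)-\cE^{\Ric}_{\theta_j}(\vp_j)\longrightarrow\cE^{\Ric}_\omega(v).$$
For the entropy, put $k_j:=(\theta_j+dd^cv)^n/\theta_j^n$, which converges uniformly to
$\omega_v^n/\omega^n$. By (iii) of Lemma \ref{lem-trunc} and the inequality
$f\log f\ge-|f-1|$,
\begin{align*}
H_{\theta_j}(w_j)-H_{\theta_j}(\vp_j)
&\le\int_X\big(b_jk_j\log k_j-(1-a_j)f_j\log f_j\big)\theta_j^n+\frac1j\\
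&\le\int_X\big(b_jk_j\log k_j+|f_j-1|\big)\theta_j^n+\frac1j ,
\end{align*}
and the last line converges to $H_\omega(v)$. Now (\ref{slope}) and (\ref{variation})
imply
\begin{equation}
\label{estc}
\liminf_{j\to\infty}\int_X\xi_jS_j\,d\mu_j\ge-\frac1s\cK_\omega(s\xi)
\ge\int_X\xi S\,\omega^n-Cs .
\end{equation}
If $s$ is chosen with $Cs<\delta$, then (\ref{estb}) and (\ref{estc}) give (b) and (c).
\end{proof}

\subsection{Convex functionals}
We can now prove the main result.

\begin{theorem}
\label{thm-lsc}
Let $\omega_j$ and $\omega$ be K\"ahler metrics on $X$ with $\omega_j\to\omega$ as
currents. Let $\Phi:\mathbb R\to[0,\infty)$ be convex, and let $\kappa\in C^0(X)$. Then
$$\int_X\Phi(S-\kappa)\,\omega^n\le\liminf_{j\to\infty}\int_X\Phi(S_j-\kappa)\,\omega_j^n .$$
\end{theorem}
\begin{proof}
The statement is clear if $\Phi$ is constant or the right hand side is infinite.
Otherwise, pass to a subsequence along which the integrals converge to the lower
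limit. A non-constant convex function grows at least linearly at one end of
$\mathbb R$. As $\Phi\ge0$, either $S_j^+$ or $S_j^-$ is bounded in $L^1(\mu_j)$. But
$\int_XS_j\,d\mu_j$ depends only on the class $[\omega_j]$, and is bounded. So
(\ref{L1}) holds.

Let $\Phi^*$ be the Legendre transform of $\Phi$, and let $I$ be the interior of the
interval where it is finite. Since $\Phi$ is not affine, $I$ is not empty and
$\Phi(t)=\sup_{y\in I}(ty-\Phi^*(y))$. Fix $\varepsilon>0$. Near each point of $X$, the
inequality
\begin{equation}
\label{legendre}
(S-\kappa)\,\xi-\Phi^*(\xi)\ge\Phi(S-\kappa)-\varepsilon
\end{equation}
holds for some constant $\xi\in I$. Its left hand side is concave in $\xi$. So a
partition of unity gives a smooth function $\xi:X\to I$ satisfying (\ref{legendre})
everywhere.

Take $\xi_j$ from Proposition \ref{prop-test}. For small $\delta$ and large $j$, its
values lie in a fixed compact subinterval of $I$, on which $\Phi^*$ is Lipschitz.
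Therefore
\begin{align*}
\int_X\Phi(S_j-\kappa)\,d\mu_j&\ge\int_X\big((S_j-\kappa)\,\xi_j-\Phi^*(\xi_j)\big)d\mu_j\\
&\ge\int_X\xi S\,\omega^n-\int_X\big(\kappa\,\xi+\Phi^*(\xi)\big)d\mu_j-C\delta ,
\end{align*}
with $C$ independent of $j$ and $\delta$. Let $j\to\infty$, using Theorem
\ref{thm-vol}, and then let $\delta\to0$. By (\ref{legendre}), the limit of the left
hand side is at least $\int_X(\Phi(S-\kappa)-\varepsilon)\,\omega^n$. As $\varepsilon$
is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
Let $\omega_j$ and $\omega$ be K\"ahler metrics on $X$ with $\omega_j\to\omega$ as
currents, and let $\kappa\in C^0(X)$.
\begin{enumerate}
\item[(i)] If $S_j\le\kappa$, or only $\int_X(S_j-\kappa)^+\omega_j^n\to0$, then
$S\le\kappa$.
\item[(ii)] For $1\le r<\infty$, we have
$\int_X|S|^r\omega^n\le\liminf_j\int_X|S_j|^r\omega_j^n$. In particular, if $\omega_j$ is
a minimizing sequence for Calabi's functional in a fixed class, then $\omega$ is an
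extremal metric.
\item[(iii)] If $\sup_j\int_X|S_j|^r\omega_j^n<\infty$ for some $r>1$, then
$S_j\,\omega_j^n\to S\,\omega^n$ weakly as measures.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) and (ii), take $\Phi(t)=t^+$ and $\Phi(t)=|t|^r$. For (iii), fix a smooth $\xi$,
and take $\xi_j$ from Proposition \ref{prop-test} with $\delta\le1$. By (a), (b) and
H\"older's inequality, $\int_X|\xi_j-\xi|\,|S_j|\,d\mu_j\le C\delta^{1-1/r}$. Then (c)
gives $\liminf_j\int_X\xi S_j\,d\mu_j\ge\int_X\xi S\,\omega^n$. The same holds for $-\xi$.
\end{proof}

\section{Appendix}

We show that the compactness of $X$ cannot be dropped. The construction is a smooth
version of Lelong's observation \cite{Le} that psh functions with vanishing
Monge--Amp\`ere measure are dense.

\begin{prop}
Let $\mathbb B\subset\mathbb C^n$ be the unit ball, with $n\ge2$, and let $\omega$ be a
K\"ahler metric in a neighborhood of $\overline{\mathbb B}$. Then there are Ricci-flat
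K\"ahler metrics $\omega_j$ on $\mathbb B$ such that $\omega_j\to\omega$ as currents and
$\omega_j^n\to0$ uniformly.
\end{prop}
\begin{proof}
Write $\omega=dd^cu$ on a slightly larger ball. On that ball, the functions
$N^{-1}\log|f|$, with $f$ holomorphic and $N\in\mathbb N$, are dense in $L^1_{loc}$ among
psh functions \cite[Theorem 4.2.13]{Ho}. So $u$ is the limit in $L^1(\mathbb B)$ of
smooth psh functions
$$v_j=\frac1{2N_j}\log\big(|f_j|^2+\varepsilon_j\big),\qquad\varepsilon_j>0 .$$
The form $dd^cv_j$ has rank at most one, and hence $(dd^cv_j)^n=0$.

By \cite{CKNS}, there is a strictly psh function $u_j\in C^\infty(\overline{\mathbb B})$
with $(dd^cu_j)^n=j^{-n}(dd^c|z|^2)^n$ in $\mathbb B$ and $u_j=v_j$ on
$\partial\mathbb B$. The comparison principle gives
$$v_j+j^{-1}(|z|^2-1)\le u_j\le v_j .$$
So $u_j\to u$ in $L^1(\mathbb B)$, and we take $\omega_j:=dd^cu_j$.
\end{proof}

\begin{thebibliography}{CKNS}

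\bibitem[Ba]{Ba} R. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower
bounds for scalar curvature}, Math. Res. Lett. 23 (2016).

\bibitem[Be]{Be} R. Berman, \emph{From Monge--Amp\`ere equations to envelopes and
geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the
space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30
(2017).

\bibitem[BDL]{BDL} R. Berman, T. Darvas and C.H. Lu, \emph{Convexity of the extended
K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).

\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential
Equations 16 (1991).

\bibitem[CKNS]{CKNS} L. Caffarelli, J.J. Kohn, L. Nirenberg and J. Spruck, \emph{The
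Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl.
Math. 38 (1985).

\bibitem[Ce]{Ce} U. Cegrell, \emph{Discontinuit\'e de l'op\'erateur de Monge--Amp\`ere
complexe}, C. R. Acad. Sci. Paris 296 (1983).

\bibitem[Ch1]{Ch98} X.X. Chen, \emph{Weak limits of Riemannian metrics in surfaces with
integral curvature bound}, Calc. Var. Partial Differential Equations 6 (1998).

\bibitem[Ch2]{Ch00} X.X. Chen, \emph{The space of K\"ahler metrics}, J. Differential
Geom. 56 (2000).

\bibitem[CC]{CC} X.X. Chen and J. Cheng, \emph{On the constant scalar curvature
K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CLP]{CLP} X.X. Chen, L. Li and M. P\u aun, \emph{Approximation of weak
geodesics and subharmonicity of Mabuchi energy}, Ann. Fac. Sci. Toulouse Math. 25
(2016).

\bibitem[Da]{Da} T. Darvas, \emph{The Mabuchi completion of the space of K\"ahler
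potentials}, Amer. J. Math. 139 (2017).

\bibitem[De]{De} J.-P. Demailly, \emph{Analytic methods in algebraic geometry},
International Press, 2012.

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci.
\'Ecole Norm. Sup. 34 (2001).

\bibitem[DL]{DL} E. Di Nezza and C.H. Lu, \emph{Uniqueness and short time regularity of
the weak K\"ahler--Ricci flow}, Adv. Math. 305 (2017).

\bibitem[Gr]{Gr} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners},
Cent. Eur. J. Math. 12 (2014).

\bibitem[GLZ]{GLZ} V. Guedj, C.H. Lu and A. Zeriahi, \emph{Plurisubharmonic envelopes
and supersolutions}, J. Differential Geom. 113 (2019).

\bibitem[Ho]{Ho} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

\bibitem[Le]{Le} P. Lelong, \emph{Discontinuit\'e et annulation de l'op\'erateur de
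Monge--Amp\`ere complexe}, Lecture Notes in Math. 1028, Springer, 1983.

\bibitem[Lo]{Lo} J. Lohkamp, \emph{Curvature h-principles}, Ann. of Math. 142 (1995).

\bibitem[Re]{Re} Yu.G. Reshetnyak, \emph{Two-dimensional manifolds of bounded
curvature}, in Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.

\bibitem[So]{So} C. Sormani et al., \emph{Conjectures on convergence and scalar
curvature}, arXiv:2103.10093.

\bibitem[Ti]{Ti} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler
manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem[Ya]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
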